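# Coordinated Motion Planning with Few Robots: Obstacles Make It Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coordinated Motion Planning asks for a collision-free schedule that takes $k$ robots to their destinations in a graph while minimizing either the makespan (CMP-M) or the total traveled length (CMP-L). Eiben, Ganian and Kanj proved that both problems are fixed-parameter tractable in $k$ on rectangular grids, and asked whether this extends to grids with holes or to planar graphs.

We settle this question for the makespan. CMP-M is W[1]-hard on grids with holes, and under the Exponential Time Hypothesis it has no $f(k)\cdot|V(G)|^{o(k)}$ algorithm there, which matches exhaustive search. We also prove that CMP-L is W[1]-hard on graphs of maximum degree 4, even when the question is whether all robots can follow shortest paths. Finally, on rectangular grids we give a polynomial kernel for CMP-L and reduce the dependence on $k$ from doubly exponential to $2^{O(k\log k)}$.

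## 1 Introduction

A few robots crossing an empty hall seldom meet, and when they do, there is room to step aside. Does planning their motion become fundamentally harder once the hall is filled with shelves?

In Coordinated Motion Planning (CMP), also called Multi-Agent Path Finding, $k$ robots must travel from given starting vertices of a graph to given destinations. They move in parallel and may not collide. In CMP-M we minimize the number of time steps, and in CMP-L the total number of moves. Both problems can be solved in time $|V(G)|^{O(k)}$, and the central question is when $k$ can be removed from the exponent.

Eiben, Ganian and Kanj [7] showed that it can be removed on rectangular grids, where both problems are fixed-parameter tractable (FPT). They asked whether either result survives when the grid has holes, or more generally on planar graphs. We show that the result for CMP-M does not survive, that the result for CMP-L does not extend to all graphs, and that the latter can be sharpened considerably on rectangular grids.

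### 1.1 Related Work

Fioravantes, Knop, Křišťan, Melissinos and Opler [9] proved that CMP-M is W[1]-hard parameterized by $k$ on general graphs of bounded degree. Hardness in $k$ is also known for a variant in which robots appear and disappear [1], and for rectangular robots among obstacles when a move may have arbitrary length [8]. By contrast, Disjoint Shortest Paths is FPT on planar graphs [12].

For CMP-L, Deligkas, Eiben, Ganian, Kanj and Ramanujan [6] gave an FPT approximation with additive error $O(k^5)$ on all graphs, and an exact FPT algorithm parameterized by $k$ plus treewidth. Deligkas, Eiben, Ganian and Kanj [5] recently extended the grid result to discretized simple polygons. Geft and Halperin [10] proved NP-hardness on grids with holes. To our knowledge, no class of graphs was known on which CMP-L is W[1]-hard in $k$ alone.

### 1.2 High-Level Overview of Our Results

**Makespan on grids with holes.** Our main result, Theorem 10, is that CMP-M is W[1]-hard on grids with holes, and hence on planar graphs. The reduction uses only $O(\kappa)$ robots to detect a clique of size $\kappa$, so the lower bound on the exponent is tight. Its starting point is that robots moving in the same direction interact only if they have lost exactly the same amount of time. We force a robot to lose time at one of a prescribed set of places, and let two other robots detect where this happened.

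The layout in horizontal and vertical bands follows reductions from Grid Tiling (see [4]), particularly that of Chitnis [3] for edge-disjoint paths. Our guards, which are robots with no time to spare, play the role of the streams in [7].

**Total length on general graphs.** Theorem 15 shows that CMP-L is W[1]-hard on graphs of maximum degree 4. Thus, unless FPT = W[1], neither the additive error nor the treewidth parameter in [6] can be dropped. Waiting is free in CMP-L, so timing arguments are unavailable. We instead store information in the positions of waiting robots, and force a robot to wait at a chosen place by having it overtaken twice.

**Total length on rectangular grids.** The algorithm of [7] enumerates the shapes of schedules with $k^{O(k^2)}$ turns, which gives a doubly exponential bound. Theorem 18 shrinks the grid to side length $O(k^6)$ and solves CMP-L in time $2^{O(k\log k)}$ plus a polynomial. Rerouting through buffer zones also appears in [5], where it relies on the turn bound of [7]. We avoid that bound by using Hall's theorem.

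We do not settle CMP-L on grids with holes or on planar graphs.

## 2 Preliminaries and Problem Definition

We refer to [4] for parameterized complexity and the Exponential Time Hypothesis (ETH), and write $[n]=\{1,\dots,n\}$.

Each robot has a start and a destination in a graph $G$. These vertices are called *terminals*. The starts are pairwise distinct, and so are the destinations. In each time step every robot stays or moves to a neighbor. A *schedule* takes all robots to their destinations so that no two occupy the same vertex at the same time or traverse the same edge in opposite directions in the same step. Its *makespan* is the number of steps, and its *total length* is the number of moves.

**CMP-M**
**Given:** A graph $G$, a set of $k$ robots, and an integer $\ell$.
**Question:** Is there a schedule of makespan at most $\ell$?

CMP-L asks instead for total length at most $\lambda$. A schedule that meets the given bound is *valid*. Both problems are shortest-path problems on the at most $|V(G)|^k$ placements of the robots, which gives the $|V(G)|^{O(k)}$ algorithm. A *grid with holes* is an induced subgraph of a rectangular grid.

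We use four published results. Throughout, $f$ is an arbitrary computable function.

**Fact 1** ([2, 4]). Deciding whether an $n$-vertex graph has a clique of size $\kappa$ is W[1]-hard in $\kappa$. Under ETH it cannot be done in time $f(\kappa)\,n^{o(\kappa)}$.

**Fact 2** ([11, 4]). Let $H$ be a graph with $m$ edges and no isolated vertices, and let a map $\pi_{e,u}\colon[n]\to[n]$ be given for every edge $e$ and endpoint $u$ of $e$. Call values $x_e\in[n]$, $e\in E(H)$, *consistent* if for each vertex $u$ the numbers $\pi_{e,u}(x_e)$, $e\ni u$, coincide. Deciding whether consistent values exist is W[1]-hard in $m$. Under ETH it cannot be done in time $f(m)\,n^{o(m/\log m)}$.

This is Partitioned Subgraph Isomorphism, with the candidate images of each edge written as a list, padded by repetitions to length $n$.

**Fact 3** ([13]). A planar graph of maximum degree at most 4 has a plane orthogonal grid drawing of polynomial area, computable in polynomial time.

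**Fact 4** ([7, Section 3.3]). If $k$ robots on a rectangular grid have a schedule, then they have one whose total length exceeds the sum of their start–destination distances by $O(k^2)$.

## 3 Intractability of CMP-M on Grids with Holes

We first introduce a routing problem that hides the geometry of the grid, and then reduce Clique to it.

### 3.1 Routing with Delays

**Definition 5.** A *network* is a plane acyclic digraph with even arc weights $w\ge0$ in which the incoming arcs of every vertex are consecutive in its cyclic order. A *request* $(s,t,[\alpha,\beta])$ consists of two vertices and an integer interval, its *window*.

A *run* for the request is a directed $s$–$t$ path with an integer *delay* $\delta(v)\in[\alpha,\beta]$ at each of its vertices, such that $\delta(v)\ge\delta(u)+w(uv)$ for each of its arcs $uv$. The run *waits* on $uv$ if this inequality is strict.

A *solution* consists of one run per request such that no two runs have the same delay at a common vertex. It is *tidy* if every run starts with delay $\alpha$ and no run waits on an arc used by another run.

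**Lemma 6.** *Given a network with $k$ requests, with all numbers in unary, we can compute in polynomial time an instance of CMP-M with $k$ robots on a grid with holes of maximum degree 3 such that:*

1. *if there is a tidy solution, then there is a valid schedule;*
2. *if there is a valid schedule, then there is a solution.*

*Proof.* For each request add private vertices $s',t'$ and arcs $s's$ and $tt'$, keeping incoming arcs consecutive. Replace each original vertex $v$ by a binary tree collecting its incoming arcs, followed by a single arc, followed by a binary tree distributing its outgoing arcs. The head of the single arc keeps the name $v$. All new arcs have weight 0.

The resulting digraph $D$ is planar, acyclic and of maximum degree 3. Let $N=|V(D)|$. Fix $h\colon V(D)\to\{0,\dots,N+1\}$ that increases strictly along arcs and satisfies $h(s')=0$ and $h(t')=N+1$ for all private vertices. Let $\Gamma\ge1$ bound all weights and all $|\alpha|,|\beta|$.

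*The grid.* Draw $D$ by Fact 3, and let $\mu$ be the length of the longest edge. Scale the drawing by $\rho=48\mu(N+1)\Gamma$ and put $W=\rho\mu$. We stretch each arc $uv$ to a path of length exactly
$$W\,(h(v)-h(u))+w(uv).$$
The missing length is even, nonnegative, and at most $W(N+1)+\Gamma\le\rho^2/24$.

To add it, take one unit segment of the edge, which now has length $\rho$. Its middle third has room for $\rho/12$ rectangular detours of width 2, spaced 2 apart. Let them point north or east and have height at most $\rho/4$. A detour of height $g$ adds $2g$, so every even amount up to $\rho^2/24$ can be added. Detours on different segments are at distance at least $\rho/12$ from each other. Hence the resulting graph $G$ is an induced subgraph of a grid.

*The robots.* The robot of a request starts on the path leaving $s'$, at distance $\Gamma-\alpha$ from $s'$. Its destination lies on the path entering $t'$, at distance $\Gamma+\beta$ from $t'$. Set $\ell=W(N+1)-2\Gamma$.

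Say that a visit to $v\in V(D)$ at time $\tau$ has delay $\tau-Wh(v)+\Gamma$. A robot that moves forward without stopping leaves its first private path with delay $\alpha$, and gains $w(uv)$ on each arc $uv$. If it enters its last private path with delay $\delta$, it arrives at time $\ell+\delta-\beta$.

For (1), let every robot follow its run and stay at its destination on arrival. When the run waits on an arc, the robot stops for the corresponding time at an inner vertex of that arc's path, which nobody else uses. Two robots that share a vertex or arc of $D$ traverse it without stopping and with different delays, so they never meet. All moves go forward, so no edge is traversed in opposite directions.

For (2), list a robot's visits to vertices of $D$ other than its own $s'$ and $t'$. The first has delay at least $\alpha$, and the last at most $\beta$. Between consecutive visits the delay increases if the vertex is the same, increases by at least $w(uv)$ if an arc $uv$ is traversed forward, and increases by at least $2W>\beta-\alpha$ if an arc is traversed backward. The last case is therefore impossible. The first visits to the original vertices thus form a run. Two runs with the same delay at a common vertex would give a collision. ∎

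### 3.2 The Gadgets

Let $H$ be a graph on $[n]$ in which we seek a clique of size $\kappa\ge2$.

Informally, vertical and horizontal runs cross a central *board*, and their positions encode vertices of $H$. They can drift sideways, but only in one direction. Gadgets before and after the board close these one-sided constraints into cycles of inequalities, which rules out any drift. Each vertical run must then use one *diagonal* per horizontal band. The diagonal changes its delay, and the two horizontal runs of the band can get past only by passing on opposite sides of it.

Arcs have weight 0 unless stated otherwise.

**The board.** There is a *group* of columns for $(0,1)$ and for each $(i,x)\in[\kappa]\times[n]$. Groups are ordered lexicographically from west to east. Group $(i,x)$ consists of the columns $(i,x,\kappa),\dots,(i,x,1),(i,x,0)$, from west to east.

The rows form *bands* $1,\dots,\kappa$, from south to north. Band $j$ contains, for each $y\in[n]$, a *lower row* of $(j,y)$ and an *upper row* of $(j,y)$ directly above it. Within a band, $y$ increases **southwards**.

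Every board vertex has arcs to its eastern and northern neighbors. For each group $(i,x)$ and each $(j,y)$ such that $i=0$, $i=j$, or $xy\in E(H)$, we add a *diagonal* of weight 2. It goes from the lower row of $(j,y)$ in column $(i,x,j-1)$ to the upper row of $(j,y)$ in column $(i,x,j)$.

**The lanes.** The *south lane* is a directed path running westwards below the board. For each $(i,x)\in[\kappa]\times[n]$, in decreasing lexicographic order, it visits a vertex $\mathrm{out}(i,x)$ and then a vertex $\mathrm{in}(i,x)$. An arc leads from $\mathrm{out}(i,x)$ to the bottom of column $(i,x,0)$.

For each $j\in[\kappa]$, *west lane $j$* is a directed path running southwards beside band $j$. For $y=1,\dots,n$ it visits $\mathrm{out}'(j,y)$ and then $\mathrm{in}'(j,y)$. An arc leads from $\mathrm{out}'(j,y)$ to the western end of the lower row of $(j,y)$.

**The splitters.** For $i\in[\kappa]$, *splitter $i$* has vertices $(p,q)$ with $1\le p\le q\le n+1$. It has the arcs $(p,q)\to(p-1,q)$ and $(p,q)\to(p,q+1)$ whenever the head exists. Its *base* is the directed path $(1,1)\to(2,2)\to\dots\to(n+1,n+1)$. A further vertex $\sigma_i$ has an arc to every base vertex. For each $x\in[n]$ we add two output arcs:
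$$(1,x+1)\to\mathrm{in}(i,x)\ \text{ of weight }0,\qquad (x,n+1)\to\mathrm{in}'(i,x)\ \text{ of weight }2i+2 .$$

**The entry part.** The lanes and splitters form the *entry part*. A *guard* with delay $d$ on a path is a request between the ends of that path with window $[d,d]$. The entry part has the following requests:

- $A_i$, from $(1,1)$ in splitter $i$ to $\mathrm{in}'(i,n)$, with window $[-2,2i]$;
- $B_i$, from $\sigma_i$ to $\mathrm{in}(i,1)$, with window $[-2,0]$;
- guards with delays $-1$ and $0$ on every base;
- guards with delays $-2,-1$ and $1,2,\dots,2\kappa$ on the south lane.

**The exit part.** Write $\bar\imath=\kappa+1-i$ for indices in $[\kappa]$, and $\bar x=n+1-x$ for values in $[n]$. The *exit part* is a copy of the entry part, rotated by $180^\circ$, with all arcs reversed. The copy of a vertex $v$ is $v^*$. It is attached to the board as follows:

- The copy of the arc entering column $(i,x,0)$ leaves the top of column $(\bar\imath,\bar x,\kappa)$.
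- The copy of the arc entering the lower row of $(j,y)$ leaves the eastern end of the upper row of $(\bar\jmath,\bar y)$.

Each request $(s,t,[\alpha,\beta])$ of the entry part is copied as $(t^*,s^*,[2\kappa-\beta,\,2\kappa-\alpha])$.

**Requests crossing the board.** For $i,j\in[\kappa]$ we add:

- $V_0$, from the bottom of column $(0,1,0)$ to the top of column $(0,1,\kappa)$, with window $[0,2\kappa]$;
- $V_i$, from $\mathrm{out}(i,n)$ to $\mathrm{out}(\bar\imath,n)^*$, with window $[0,2\kappa]$;
- $L_j$ and $U_j$, both from $\mathrm{out}'(j,1)$ to $\mathrm{out}'(\bar\jmath,1)^*$, with windows $[2j,2j]$ and $[2j-2,2j-2]$, respectively.

There are $15\kappa+5$ requests in total. We give each run the name of its request.

The construction has a useful *symmetry*. Reversing runs and replacing $\delta$ by $2\kappa-\delta$ exchanges the entry and exit parts. It exchanges $V_i$ with $V_{\bar\imath}$ and $L_j$ with $U_{\bar\jmath}$.

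### 3.3 Correctness

**Lemma 7.** *The constructed digraph is a network.*

*Proof.* The board, the lanes and the splitters are acyclic, and arcs between them lead from splitters to lanes to the board, and on through the exit part. So the digraph is acyclic.

Each cell of the board contains at most one diagonal. Draw the splitter vertex $(p,q)$ at the point $(p+q,\,q-p)$, with $\sigma_i$ below the base. In clockwise order, the output arcs of splitter $i$ lead to $\mathrm{in}(i,1),\dots,\mathrm{in}(i,n)$ and then to $\mathrm{in}'(i,1),\dots,\mathrm{in}'(i,n)$. Going counterclockwise around the board and its lanes from the north-west corner, we meet
$$\mathrm{in}'(\kappa,\cdot),\ \dots,\ \mathrm{in}'(1,\cdot),\ \mathrm{in}(1,\cdot),\ \dots,\ \mathrm{in}(\kappa,\cdot),$$
each with increasing second argument. The cyclic orders agree, so the splitters can be attached without crossings, nested around the south-west corner with splitter 1 innermost. The exit part is nested in the same way around the north-east corner.

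Arcs enter a board vertex from the west, south or south-east, and leave it to the east, north or north-west. Arcs enter a splitter vertex from below or along the base, and leave it upwards or along the base. Lane vertices have degree at most 3. In all cases the incoming arcs are consecutive, and reversing arcs preserves this property. ∎

Fix a solution. The runs $L_j$ and $U_j$ use no diagonal and stay in band $j$ while on the board. Let $L_j$ enter the board in the lower row of $(j,y_j)$, and let $U_j$ leave it in the upper row of $(j,y'_j)$.

**Lemma 8.** *For each $i\in[\kappa]$, the run $V_i$ enters the board in a column $(i,x_i,0)$ with $y_i\le x_i$, and leaves it in a column $(i,x'_i,\kappa)$ with $x'_i\le y'_i$.*

*Proof.* A path that leaves a base or the south lane never returns to it, so the guards occupy these paths entirely. Hence $B_i$ has delay $-2$ on the base. The run $A_i$ must use an arc of weight $2i+2$, so it has delay $-2$ in the splitter and $2i$ on west lane $i$.

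Now $A_i$ visits an initial segment $(1,1),\dots,(a,a)$ of the base. Therefore the last base vertex $(b,b)$ of $B_i$ has $b>a$. After a run leaves the base, its first coordinate cannot increase and its second cannot decrease. So $A_i$ reaches the west lane at some $\mathrm{in}'(i,y)$ with $y\le a$, and $B_i$ reaches the south lane at some $\mathrm{in}(i,x)$ with $x+1\ge b$. It follows that $y\le x$.

The guards force both $B_i$ and $V_i$ to have delay 0 on the south lane. Thus $V_i$ leaves that lane before $\mathrm{in}(i,x)$, at some $\mathrm{out}(i,x_i)$ with $x_i\ge x$. Similarly, $L_i$ has the same delay as $A_i$ on the west lane and leaves it before $\mathrm{in}'(i,y)$. Hence $y_i\le y\le x\le x_i$.

This argument concerns only the entry part. By symmetry it also shows that $V_i$ leaves the board in a column $(i,x'_i,\kappa)$ with $n+1-y'_i\le n+1-x'_i$. ∎

**Lemma 9.** *Let $0\le i\le\kappa$, and suppose that $V_i$ crosses the board from column $(i,x,0)$ to column $(i,x,\kappa)$. Then for every $j\in[\kappa]$ it uses a diagonal of group $(i,x)$ between the rows of some $(j,y)$ with $y'_j\le y\le y_j$.*

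*Proof.* Moving $\kappa$ columns west takes $\kappa$ diagonals, which exhaust the window. So $V_i$ never moves east on the board, and has delay $2r$ in column $(i,x,r)$. Its $j$-th diagonal lies in band $j$, say between the rows of $(j,y)$.

From the upper row of $(j,y)$ to the top of the band, $V_i$ occupies column $(i,x,j)$ with delay $2j$. The run $L_j$ has the same delay, so it crosses this column below that row. It never moves south, and therefore $y_j\ge y$.

From the bottom of the band to the lower row of $(j,y)$, $V_i$ occupies column $(i,x,j-1)$ with delay $2j-2$. So $U_j$ crosses this column above that row, and therefore $y'_j\le y$. ∎

**Theorem 10.** *CMP-M is W[1]-hard parameterized by the number $k$ of robots on grids with holes of maximum degree 3. Under ETH, it cannot be solved on these graphs in time $f(k)\cdot|V(G)|^{o(k)}$.*

*Proof.* The network has polynomial size and $15\kappa+5$ requests. By Fact 1 and Lemmas 6 and 7, it suffices to show that a solution yields a clique and that a clique yields a tidy solution.

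*From a solution to a clique.* Lemma 9 applies to $V_0$ and gives $y'_j\le y_j$ for all $j$. For $i\in[\kappa]$, the run $V_i$ uses at most $\kappa$ diagonals and so moves at most $\kappa$ columns west. Leaving through an earlier group would take at least $2\kappa+1$, so $x_i\le x'_i$. With Lemma 8 we obtain
$$y_i\le x_i\le x'_i\le y'_i\le y_i .$$
Call the common value $z_i$. Lemma 9 now applies to every $V_i$, and shows that group $(i,z_i)$ has a diagonal between the rows of $(j,z_j)$ for every $j$. For $i\ne j$ this means $z_iz_j\in E(H)$.

*From a clique to a tidy solution.* Let $z_1,\dots,z_\kappa$ form a clique, and put $z_0=1$. All runs start with the least delay in their window. For $i\in[\kappa]$ and $z=z_i$, route the entry part as follows.

- $A_i$ follows the base to $(z,z)$, goes on to $(z,n+1)$ and $\mathrm{in}'(i,z)$, and follows the west lane.
- $B_i$ goes from $\sigma_i$ to $(z+1,z+1)$ and waits 2 on the arc to $(z,z+1)$. It goes on to $(1,z+1)$ and $\mathrm{in}(i,z)$, and follows the south lane.
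- $V_i$ leaves its lane at $\mathrm{out}(i,z)$, and $L_i,U_i$ leave theirs at $\mathrm{out}'(i,z)$.

The runs $A_i$ and $B_i$ share only the vertex $(z,z+1)$, where their delays are $-2$ and $0$. Both have delay $-2$ on the base and so avoid the guards. On each lane, runs with equal delay use disjoint subpaths. The arc on which $B_i$ waits is used by no other run. The exit part is routed symmetrically, for the same values $z_i$ on the board.

On the board, each $V_i$ with $0\le i\le\kappa$ stays in group $(i,z_i)$ and uses the diagonals at $(j,z_j)$ for $j\in[\kappa]$. These exist because the $z_i$ form a clique. The run $L_j$ follows the lower row of $(j,z_j)$ and steps up in the last column. The run $U_j$ steps up in the first column and follows the upper row.

Within band $j$, a vertical run has delay $2j$ only in a column with third index $j\neq0$, and only above the lower row of $(j,z_j)$. The last column has third index 0, so the run avoids $L_j$. It has delay $2j-2$ only in a column with third index $j-1\ne\kappa$, and only below the upper row. The first column has third index $\kappa$, so the run avoids $U_j$. Any other two runs on the board are disjoint or have different delays. The solution is therefore tidy. ∎

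## 4 Intractability of CMP-L on General Graphs

We reduce from the problem in Fact 2. The budget $\lambda$ will be the sum of all start–destination distances, so a schedule is valid exactly when every robot follows a shortest path.

Informally, *markers* store values by their positions on paths called lanes. *Testers* travel from one lane to another and thereby compare values. *Relays* make the testers travel in a prescribed order. A *token* must be overtaken by two testers, which is possible at only one place on its route. It waits there between the two overtakings, and so writes the value $\pi_{e,u}(x_e)$ on another lane.

### 4.1 The Gadgets

**Lanes.** A *lane of scale $d$* is a path of length $(3n+3)d$ with a *low end* and a *high end*. For $x\in[n]$, the vertices $\mathrm{lo}(x)$ and $\mathrm{hi}(x)$ lie at distances $(3x-1)d$ and $(3x+1)d$ from the low end. The part strictly between them is *block $x$*. "Above" and "below" refer to the distance from the low end.

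Each edge $e$ of $H$ gets lanes $X_e,Y_e$ of scale 1. Each vertex $u$ gets lanes $P_u,Q_u$ of scale $d=mn(3n+6)$. Put $\Lambda=(3n+3)d$.

**Roundabouts.** For every edge $e$, endpoint $u$ of $e$, and $x\in[n]$, choose a subpath $p,a,p'$ in block $\pi_{e,u}(x)$ of $P_u$. Add a new vertex $b$ adjacent to $p$ and $p'$. The resulting 4-cycle is the *roundabout* $(e,u,x)$. The value of $d$ allows us to keep distinct roundabouts on a lane at distance more than $3n+3$.

**Rungs.** A *bridge* is a new path of length $L=2\Lambda$. For lanes $F,F'$, *rung $x$ of the pair $(F,F')$* joins $\mathrm{lo}(x)$ on $F$ to $\mathrm{hi}(x)$ on $F'$. We add rungs for all $x\in[n]$ and the following pairs.

- For $(P_u,Q_u)$ and $(Q_u,P_u)$, each rung is a single bridge.
- For $(X_e,Y_e)$ with $e=uw$, rung $x$ consists of a bridge to the vertex $a$ of roundabout $(e,u,x)$, that roundabout, and a bridge from its vertex $b$.
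- For $(Y_e,X_e)$, the rungs are built in the same way through the roundabouts $(e,w,x)$.

Everything constructed so far is the *core*. Let $M$ be its number of vertices.

**Markers.** Each of $X_e$ and $Q_u$ carries a robot that travels from the neighbor of the low end to the neighbor of the high end. Each $Y_e$ carries a robot that travels between the corresponding vertices in the opposite direction.

**Testers.** We list pairs of lanes in five rounds, and create one tester for each entry of the list:

1. $(X_e,Y_e)$ for every $e$;
2. $(X_e,Y_e)$ and $(Y_e,X_e)$ for every $e$;
3. $(Q_u,P_u)$ followed by $(P_u,Q_u)$ for every $u$;
4. $(X_e,Y_e)$ and $(Y_e,X_e)$ for every $e$;
5. $(Y_e,X_e)$ for every $e$.

A tester with pair $(F,F')$ gets two new vertices. Its *entry gate* is joined to the low end of $F$, and its *exit gate* to the high end of $F'$, each by a new path of length $M$ called a *spoke*. Attach a pendant path of length 2 to each gate. The tester travels from the tip of the pendant path at its entry gate to the tip of the one at its exit gate.

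**Tokens.** Each of the pairs $(X_e,Y_e)$ and $(Y_e,X_e)$ has one token. It starts in the middle of the pendant path at the entry gate of the pair's round-2 tester. It ends in the middle of the pendant path at the exit gate of the pair's round-4 tester.

**Relays.** Let $T,T'$ be consecutive testers, let $g$ be the exit gate of $T$, and let $g'$ be the entry gate of $T'$. Add a path $c_0,c_1,\dots,c_{M+2}$ and the edges $c_1g$ and $g'c_{M+1}$. Add three robots, traveling
$$c_1\to g,\qquad c_0\to c_{M+2},\qquad g'\to c_{M+1}.$$

The graph $G$ has polynomial size and there are $O(m)$ robots. Each lane end has at most three spokes, and all other vertices have degree at most 3. So the maximum degree is 4.

### 4.2 Correctness

**Lemma 11.** *The shortest paths of a tester or token with pair $(F,F')$ are exactly those that, for some $x\in[n]$, use its entry spoke, follow $F$ to $\mathrm{lo}(x)$, take rung $x$ of $(F,F')$, follow $F'$ to its high end, and use its exit spoke. A roundabout may be passed on either side. The shortest path of a marker is its lane segment, and that of a relay robot is its edge or its path $c_0,\dots,c_{M+2}$.*

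*Proof.* The two gates of a tester or token lie in different components of $G$ minus the core, so any path between them uses at least two spokes. A path that uses a spoke other than its own also passes along a relay, and has length at least $3M$. The described paths between the gates are shorter. It remains to compare paths within the core.

The described paths use the least possible number of bridges, namely one or two, and have length at most $\Lambda<L$ outside the bridges. Hence every shortest path uses that number of bridges.

Between $P_u$ and $Q_u$, a rung of $(F,F')$ gives length $L+\Lambda-2d$, and a rung of $(F',F)$ gives $L+\Lambda+2d$.

Between $X_e$ and $Y_e$, both bridges meet the same lane $P_u$. If they meet it at different roundabouts, the length exceeds $2L+3n+3$. Otherwise they form a rung. A rung of $(F,F')$ gives length $2L+3n+3$, and a rung of $(F',F)$ gives $2L+3n+7$.

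Finally, a marker that leaves its lane needs a bridge or a spoke, each of which is longer than the lane. Any other path for a relay robot needs two spokes. ∎

Fix a valid schedule.

**Lemma 12.**

1. *If tester $T$ precedes tester $T'$ in the list, then every tester or token that passes the exit gate of $T$ does so before any tester or token reaches the entry gate of $T'$.*
2. *Let a tester or token use rung $x$ of $(F,F')$. When it is at $\mathrm{lo}(x)$ on $F$, the marker of $F$, if there is one, is above $\mathrm{lo}(x)$. When it is at $\mathrm{hi}(x)$ on $F'$, the marker of $F'$, if there is one, is below $\mathrm{hi}(x)$.*

*Proof.* For (1), it suffices to consider consecutive testers. The robot $c_1\to g$ stays at $g$ after its only move, so it moves only after the others have passed $g$. The robot $c_0\to c_{M+2}$ cannot reach $c_1$ before that move. The robot $g'\to c_{M+1}$ cannot move until the robot $c_0\to c_{M+2}$ has passed $c_{M+1}$, and until then it occupies $g'$.

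For (2), markers never visit the ends of their lanes, and two robots on a path cannot pass each other. ∎

**Lemma 13.** *For every edge $e$ there is a value $x_e$ such that both tokens of $e$, and its testers of rounds 2 and 4, use rung $x_e$.*

*Proof.* Let the testers of $e$ in rounds 1 and 5 use rungs $x$ and $x'$, respectively. Consider the period after the first has left the core and before the second enters it.

The marker of $X_e$ only ascends, so by Lemma 12 it is above $\mathrm{lo}(x)$ and below $\mathrm{hi}(x')$ throughout this period. The marker of $Y_e$ only descends, so it is below $\mathrm{hi}(x)$ and above $\mathrm{lo}(x')$. Hence $x\le x'\le x$, and both markers stay in block $x_e:=x$.

By Lemma 12(1), the robots in question cross the core during this period. If one of them uses rung $x''$, then Lemma 12(2) gives $x''\le x_e$ on its first lane and $x''\ge x_e$ on its second. ∎

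**Lemma 14.** *For every edge $e$ and endpoint $u$, a token stands on one of the vertices $p,p'$ of roundabout $(e,u,x_e)$ for as long as any round-3 tester is in the core.*

*Proof.* Let $(F,F')$ be the pair whose rungs use the roundabouts $(e,u,\cdot)$. Let $K$ be its token, and let $T,T'$ be its testers of rounds 2 and 4.

The token starts ahead of $T$ on a common path, so it reaches the low end of $F$ before $T$, and hence before $T'$. Its destination lies on the final path of $T'$, so it reaches the high end of $F'$ after $T'$, and hence after $T$.

Measure the *progress* of these three robots by the signed number of moves made since the low end of $F$. Progress increases by 0 or 1 in each step. The token is ahead of $T$ when $T$ enters the core, and behind it when $T$ leaves. So they have equal progress at some time in between.

By Lemma 13 they use the same rung. Equal progress without a collision is then possible only if one is at $p$ and the other at $p'$. The same argument applies to $K$ and $T'$. Thus $K$ has the same progress at a time when $T$ is in the core and at a time when $T'$ is in the core, and it does not move in between. ∎

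**Theorem 15.** *CMP-L is W[1]-hard parameterized by the number $k$ of robots on graphs of maximum degree 4, even when $\lambda$ is the sum of the start–destination distances. Under ETH, it cannot be solved on such instances in time $f(k)\cdot|V(G)|^{o(k/\log k)}$.*

*Proof.* By Fact 2, it suffices to show that a valid schedule exists if and only if consistent values exist.

Given a valid schedule, fix a vertex $u$. Let its testers for $(Q_u,P_u)$ and $(P_u,Q_u)$ use rungs $y$ and $y'$, respectively. The marker of $Q_u$ ascends, and is first above $\mathrm{lo}(y)$ and later below $\mathrm{hi}(y')$. Hence $y\le y'$.

The first tester visits both $p$ and $p'$ in every roundabout of $P_u$ above $\mathrm{hi}(y)$. The second does so in every roundabout below $\mathrm{lo}(y')$. By Lemma 14, every edge $e\ni u$ satisfies
$$y'\le\pi_{e,u}(x_e)\le y .$$
So all these numbers equal $y$, and the values $x_e$ are consistent.

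Conversely, let the values $x_e$ be consistent, with common number $y_u$ at $u$. We move one robot at a time.

First move the markers of $X_e$ and $Y_e$ into block $x_e$, and the marker of $Q_u$ into block $y_u$. Then send the testers to their destinations in list order, along rung $x_e$ or $y_u$. Just before a round-2 tester moves, move its token to the vertex $p$ of the roundabout on rung $x_e$. Testers on that rung pass through $p'$. Just after a round-4 tester arrives, move its token to its destination. Between consecutive testers, move the three relay robots in the order listed. Finally, let the markers finish.

Round-3 testers avoid block $y_u$, which contains all tokens on $P_u$. So no robot is obstructed, and by Lemma 11 all robots follow shortest paths. ∎

## 5 CMP-L on Rectangular Grids

The *excess* of a schedule is its total length minus the sum of the start–destination distances. A move is *wasteful* if it takes the robot farther from its destination, so the excess is twice the number of wasteful moves. We show that wide regions without terminals can be narrowed without changing the minimum excess, which we take to be infinite if no schedule exists.

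The moves of one time step form paths and cycles, and a path can be executed one move at a time from its front. We may therefore assume that every step is a single move or a *rotation* of robots filling a cycle.

A *strip* is a set of consecutive columns containing no terminal. It is *clean* for a schedule if no wasteful move and no rotation involves one of its vertices. Put $\omega=k^3+k^2+k+2$.

**Lemma 16.** *If a clean strip is replaced by a strip of any width at least $\omega$, then the new instance has a schedule with the same excess.*

*Proof.* The robots that enter the strip are exactly those whose terminals it separates. Each crosses it once, monotonically in both coordinates. For such a robot $R$, let $I_R$ be the interval of rows between its entry row and its exit row.

It suffices to reproduce the entries and exits, in the same rows and the same order, with monotone motion inside the new strip. All other moves are kept. The total length and the sum of distances then change by the same amount.

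Choose a set $C$ of crossing robots that maximizes $|C|-|Z|$, where $Z=\bigcup_{R\in C}I_R$. Comparison with the empty set gives $|Z|\le|C|\le k$. By maximality, the intervals of any $r$ other crossing robots cover at least $r$ rows outside $Z$. By Hall's theorem, the crossing robots $R\notin C$ have distinct *private rows* in $I_R\setminus Z$.

The first and last columns of the new strip are *margins*, which are empty between entries and exits. When a robot outside $C$ enters, it follows the margin to its private row and takes one step into the interior. When it is due to exit, it follows its private row to the other margin, follows that margin to its exit row, and leaves.

The robots of $C$ stay in the rows of $Z$, so they make at most $k^2$ vertical moves in the old strip. Call the columns of these moves *special*. The interior of the new strip consists of copies of the special columns, with a *buffer* of at least $k$ columns before, between and after them. Width $\omega$ suffices for this. Each buffer replaces a possibly empty sequence of nonspecial columns.

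In one row of such a sequence, robots of $C$ move only horizontally and cannot pass each other. Those present at the same time therefore travel in the same direction and leave in the order in which they entered. We simulate this row by a queue in the buffer, kept packed towards its far end. The buffer has at least $k$ columns, so there is always room to enter it. If the sequence is empty, robots pass straight through the buffer. They also pass straight through the margins. In the special columns, the robots of $C$ move as before. ∎

**Lemma 17.** *There is a function $g(k)=O(k^5)$ such that widening or narrowing a strip of width at least $g(k)$ by one column does not increase the minimum excess.*

*Proof.* If a schedule exists, take one of minimum excess. By Fact 4 it has $O(k^2)$ wasteful moves.

Call the boundary between two consecutive columns *quiet* if no wasteful move crosses it. Each robot crosses a quiet boundary at most once. A rotation that crosses a boundary does so in both directions, so it makes two robots cross it simultaneously in opposite directions.

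A pair of robots can do this at only one quiet boundary. Indeed, given two such boundaries, the eastbound robot crosses the western one first, whereas the westbound robot crosses the eastern one first. Hence rotations cross at most $k^2$ quiet boundaries, and $O(k^2)$ boundaries in total.

Every column involved in a rotation is next to a boundary that the rotation crosses. So only $O(k^2)$ columns are involved in wasteful moves or rotations. For a suitable $g(k)=O(k^2\omega)$, a strip of width at least $g(k)$ thus contains a clean strip of width $\omega+1$. By Lemma 16 we may replace the latter by a strip of width $\omega$ or $\omega+2$. ∎

**Theorem 18.** *An instance of CMP-L on a rectangular grid can be reduced in polynomial time to an equivalent instance with the same $k$ on a grid with $O(k^6)$ rows and columns. It can be solved in time $2^{O(k\log k)}$ plus a polynomial in the input size, even if the input is given in binary.*

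*Proof.* Lemma 17, applied in both directions, shows that the minimum excess is the same for all widths at least $g(k)$ of a given strip. Shrink each of the at most $2k+1$ maximal strips to width at most $g(k)$, and do the same for rows.

Decrease $\lambda$ by the resulting decrease in the sum of distances. If $\lambda$ is below that sum, the answer is no. Otherwise, Fact 4 allows us to cap $\lambda$ at that sum plus $O(k^2)$.

The reduced instance has $k^{O(k)}$ placements of the robots, each with at most $5^k$ successors. A shortest-path computation on these placements solves it. ∎

## 6 Conclusion

For the makespan, the tractability of Coordinated Motion Planning on rectangular grids depends on the absence of obstacles. Once holes are allowed, exhaustive search is optimal under ETH up to a constant factor in the exponent. For the total length, rectangular grids admit a polynomial kernel, whereas graphs of maximum degree 4 are intractable. Two questions remain open.

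1. Is CMP-L fixed-parameter tractable in $k$ on grids with holes, or on planar graphs? The construction in Section 4 is not planar, since the rungs meet the lanes $P_u$ in an arbitrary order.
2. Does CMP-M on rectangular grids admit a polynomial kernel, or an algorithm whose dependence on $k$ is $2^{k^{O(1)}}$?
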